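\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Cw}{\mathcal C_w}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bx}{\mathbf x}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\Dim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
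\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[AR quivers and graded characters]{Auslander-Reiten quivers and graded characters of\\ simple modules over quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster monomials on unipotent groups are generating functions for Euler characteristics of varieties of composition series of modules over preprojective algebras. These varieties are singular, and counting their points does not give the quantum cluster monomials. We show that one obtains the quantum cluster monomials by counting, with explicit weights, composition series of representations of the repetition quiver over a finite field. This quantizes the constructions of Lusztig and of Geiss, Leclerc and Schr\"oer for every symmetric Kac-Moody algebra. It gives a cancellation-free formula for the graded character of every simple module over a symmetric quiver Hecke algebra which is a cluster monomial. We deduce a Dorey type rule with any number of factors for quantum affine algebras of all types. The same method gives a quantum Caldero-Chapoton formula for every seed of a quantum unipotent coordinate ring, acyclic or not.
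\end{abstract}

\maketitle

\section*{Introduction}

Let $Q$ be a Dynkin quiver and let $R$ be the quiver Hecke algebra of the same type \cite{KL09,R08}. The generalized quantum affine Schur-Weyl duality of Kang, Kashiwara and Kim \cite{KKK15} relates $R$-modules to the category $\mathscr C_Q$ of Hernandez and Leclerc \cite{HL15}. In type $A$, Oh \cite{Oh17} used the Auslander-Reiten (AR) quiver of $Q$ to locate the morphisms of \emph{Dorey's rule} between the fundamental modules $V_Q(\beta)$ of $\mathscr C_Q$. In particular, he showed that each $V_Q(\beta)$ is a quotient of some product
\[
V_Q(\alpha_{i_1})\otimes\cdots\otimes V_Q(\alpha_{i_n}).
\]
One would like to know all such sequences $\bi=(i_1,\dots,i_n)$, and not only for fundamental modules. For the corresponding simple $R$-module $L$, they are the words with $e(\bi)L\ne0$. So the underlying problem is to describe the \emph{graded character} $\sum_\bi\dim_q(e(\bi)L)\,\bi$ directly.

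We study this problem for any acyclic quiver $Q$. By Kang, Kashiwara, Kim and Oh \cite{KKKO18}, the cluster monomials of a quantum unipotent coordinate ring $A_q(\mathfrak n(w))$ are classes of simple $R$-modules. These modules $L_X$ are indexed by the reachable rigid modules $X$ over the preprojective algebra $\Pi$. They include the cuspidal modules of finite type and the determinantial modules. By the work of Geiss, Leclerc and Schr\"oer \cite{GLS11,GLS13}, which rests on Lusztig's construction of $U(\mathfrak n)$ by constructible functions \cite{Lu91}, the \emph{ungraded} dimension of $e(\bi)L_X$ is the Euler characteristic of the variety of composition series of $X$ of type $\bi$.

This formula loses the grading. It also does not decide whether $e(\bi)L_X$ vanishes, since a non-empty variety can have Euler characteristic zero. Replacing Euler characteristics by numbers of points fails already in type $A_2$ (Example \ref{ex:A2}). The same difficulty occurs for Laurent expansions of cluster variables. The Caldero-Chapoton formula \cite{CC06} was quantized by point counting for acyclic seeds by Rupel \cite{Ru11} and Qin \cite{Qin12}, while the general results of Efimov \cite{Ef11} and Davison \cite{Da18} use vanishing cycles. Vanishing cycles also underlie the recent Morse modules of Varagnolo and Vasserot \cite{VV26}. Multiplication formulas for point counts with auxiliary weight functions are given in \cite{CXX23}.

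In this paper we count composition series of \emph{graded} $\Pi$-modules. These are the representations of the repetition quiver $\Z Q$ which satisfy the mesh relations. For a Dynkin quiver, $\Z Q$ is the AR quiver of the derived category. Let $\F$ be a finite field with $v^2$ elements. A graded composition series $F$ of $X$ has factors $S_1,\dots,S_n$, read from the top. They are vertices of $\Z Q$, and their images in $Q$ form a word $\bi(F)$. We set
\[
\varphi_X=v^{-\dim\End_{\ge0}(X)}\sum_F v^{\sum_{a\le b}\chi_{\ge0}(S_a,S_b)}\ \bi(F),
\]
where $\End_{\ge0}(X)$ is spanned by the endomorphisms of non-negative degree and $\chi_{\ge0}$ is the explicit form \eqref{eq:explicit}.

\begin{main}[Theorem \ref{thm:char}]
For every reachable rigid module $X$, with any grading, $\varphi_X$ is the graded character of the self-dual simple module $L_X$, evaluated at $q=v^{\pm1}$.
\end{main}

The same method gives three further results.
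\begin{itemize}
\item For \emph{every} graded module $X$, the element $\varphi_X$ satisfies the quantum Serre relations (Theorem \ref{thm:serre}). This is a $q$-analogue of Lusztig's construction.
\item For a quantum affine algebra of any type, twisted or untwisted, the image of $L_X$ under the duality functor is a quotient of $V(\alpha_{i_1})\otimes\cdots\otimes V(\alpha_{i_n})$ if and only if $X$ has a composition series of type $\bi$ (Theorem \ref{thm:dorey}).
\item The quantum Laurent expansion of $[L_X]$ in \emph{any} seed is a weighted count of points of graded quiver Grassmannians (Theorem \ref{thm:CC}).
\end{itemize}

The main tool is Theorem \ref{thm:fourier}. The $2$-Calabi-Yau duality of $\Pi$ has degree one. As a result, the Fourier transform takes the count for extensions of $X$ by $Y$ to the count for extensions of $Y$ by the \emph{shift} $X\sh1$. We can therefore move $X$ along $\Z Q$ one step at a time. Once it is far from $Y$, the count is a quantum shuffle product. The orthogonality of two spaces of extensions used in each step is the mechanism of the classical multiplication formulas of Caldero-Keller \cite{CK08}, Geiss-Leclerc-Schr\"oer \cite{GLS07} and Palu \cite{Pa12}. What we add is the shift and the weights which make this mechanism exact over a finite field.

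We identify $\varphi_X$ with a graded character only when $X$ is reachable and rigid. No formula is claimed for simple modules which are not cluster monomials.

\medskip

Section \ref{sec:AR} treats graded $\Pi$-modules, and Section \ref{sec:KLR} recalls what we need on quiver Hecke algebras. In Section \ref{sec:count} we prove the Fourier formula and the quantum Serre relations. Section \ref{sec:char} contains the character formula and Dorey's rule, and Section \ref{sec:CC} the Laurent expansions.

\section{Representations of the repetition quiver}\label{sec:AR}

In this section we set up the graded $2$-Calabi-Yau duality and recall the mutation of rigid modules. Throughout, $\F$ is a finite field with $v^2$ elements, $v>1$, and $\psi\colon\F\to\C^\times$ is a non-trivial additive character. All modules are finite-dimensional.

\subsection{Graded modules over the preprojective algebra.}
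Let $Q=(I,Q_1)$ be a finite connected quiver without oriented cycles. Its Cartan matrix $(a_{ij})$ defines the form $(\alpha_i,\alpha_j)=a_{ij}$. Let $H=Q_1\sqcup\overline{Q}_1$ be the set of arrows $h\colon s(h)\to t(h)$ of the double quiver. For $h\in Q_1$ we put
\[
\epsilon(h)=1,\quad \epsilon(\bar h)=-1,\qquad \deg h=0,\quad \deg\bar h=1.
\]
A $\Pi$-module is a space $X=\bigoplus_{i\in I}X_i$ with maps $X_h\colon X_{s(h)}\to X_{t(h)}$ such that $\sum_{t(h)=i}\epsilon(h)X_hX_{\bar h}=0$ for all $i$. It is \emph{graded} if $X_i=\bigoplus_{p\in\Z}X_{i,p}$ and each $X_h$ has degree $\deg h$.

Thus a graded module is a representation, satisfying the mesh relations, of the quiver $\Z Q$ with vertices $I\times\Z$ and arrows $(s(h),p)\to(t(h),p+\deg h)$. This quiver has no oriented cycles, so the simple graded modules are the one-dimensional modules $\mathtt S_{i,p}$. We write $\mathtt S_i$ for the underlying ungraded module. The shift is defined by $X\sh m_{i,p}=X_{i,p-m}$.

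\subsection{Duality.}
For $\Pi$-modules $X$ and $Y$, let $C(X,Y)$ be the complex
\[
\bigoplus_{i}\Hom_\F(X_i,Y_i)\xrightarrow{d^0}\bigoplus_{h\in H}\Hom_\F(X_{s(h)},Y_{t(h)})\xrightarrow{d^1}\bigoplus_i\Hom_\F(X_i,Y_i)
\]
in cohomological degrees $0,1,2$, where
\[
(d^0f)_h=Y_hf_{s(h)}-f_{t(h)}X_h,\qquad (d^1\eta)_i=\sum_{t(h)=i}\epsilon(h)(Y_h\eta_{\bar h}+\eta_hX_{\bar h})
\]
(see \cite{CB00,GLS07}). It is exact as a functor of each variable. We have $H^0=\Hom(X,Y)$ and $H^1=\Ext^1(X,Y)$. A cocycle $\eta$ gives the extension $0\to Y\to E_\eta\to X\to0$ in which $h$ acts by $(x,y)\mapsto(X_hx,\,Y_hy+\eta_hx)$.

The pairings $\tr(f,f')=\sum_i\tr(f_if'_i)$ and $\tr(\eta,\xi)=\sum_h\epsilon(h)\tr(\eta_h\xi_{\bar h})$ identify $C^j(X,Y)$ with the dual of $C^{2-j}(Y,X)$. The differentials are adjoint up to sign.

Suppose that $X$ and $Y$ are graded. Then $C(X,Y)=\bigoplus_mC_m(X,Y)$, where the three terms of $C_m$ consist of the maps of degrees $m$, $m+\deg h$ and $m+1$, respectively. We have
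\[
C_m(X,Y)=C_0(X\sh m,Y),\qquad C_m^j(X,Y)^*=C^{2-j}_{-1-m}(Y,X).
\]
We write $\Hom_m$ and $\Ext^1_m$ for $H^0(C_m)$ and $H^1(C_m)$, and $\hom_m$ and $\ext_m$ for their dimensions. Let $\chi_m$ be the Euler characteristic of $C_m$. The duality gives
\begin{equation}\label{eq:dual}
\begin{gathered}
\Ext_m^1(X,Y)^*=\Ext^1_{-1-m}(Y,X),\\
\chi_m(X,Y)=\hom_m(X,Y)-\ext_m(X,Y)+\hom_{-1-m}(Y,X).
\end{gathered}
\end{equation}
The subscript ${\ge}\,0$ denotes the sum over $m\ge0$, and the absence of a subscript denotes the sum over all $m$. Summing \eqref{eq:dual}, we recover Crawley-Boevey's formula
\begin{equation}\label{eq:CB}
(\Dim X,\Dim Y)=\hom(X,Y)+\hom(Y,X)-\ext(X,Y).
\end{equation}
The form $\chi_{\ge0}$ is bilinear in the graded dimension vectors. Explicitly, with $\delta(\cdot)\in\{0,1\}$ the truth value,
\begin{equation}\label{eq:explicit}
\chi_{\ge0}(\mathtt S_{i,p},\mathtt S_{j,r})=
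\begin{cases}
\delta(r\ge p)+\delta(r>p)&\text{if }i=j,\\
-\#\{h\colon i\to j\text{ in }H\mid r\ge p+\deg h\}&\text{if }i\ne j.
\end{cases}
\end{equation}

All our counts reduce to the next lemma. Let $D$ be a subcomplex of a bounded complex $C$ of finite-dimensional $\F$-spaces. Let $U_D$ be the image of $H^1(D)\to H^1(C)$, and for $\eta\in H^1(C)$ put
\[
N_D(\eta)=\delta(\eta\in U_D)\,|H^0(C/D)|.
\]
We write $h^j$ for $\dim H^j$.

\begin{lemma}\label{lem:key}
Let $C$ and $C'$ be such complexes, with perfect pairings $\tr\colon C^j\times C'^{\,2-j}\to\F$ for which the differentials are adjoint up to sign. Let $D\subset C$ and $D'\subset D^\perp$ be subcomplexes whose cohomology lies in degrees $0,1,2$. Assume that $D'\to D^\perp$ is a quasi-isomorphism. Then $\chi(D)+\chi(D')=\chi(C)$, and for every $\xi\in H^1(C')$,
\[
\sum_{\eta\in H^1(C)}\psi(\tr(\eta,\xi))\,N_D(\eta)=v^{2h^0(C)-2\chi(D)}N_{D'}(\xi).
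\]
\end{lemma}

\begin{proof}
The hypotheses give $H^j(C/D)^*=H^{2-j}(D')$ and $H^j(C'/D')^*=H^{2-j}(D)$. The first assertion follows. The space $U_D$ is the kernel of $H^1(C)\to H^1(C/D)$, and the transpose of this map is $H^1(D')\to H^1(C')$. Hence $U_D^\perp=U_{D'}$, and the sum equals
\[
\delta(\xi\in U_{D'})\,|U_D|\,|H^0(C/D)|.
\]
Since $H^{-1}(C/D)=H^3(D')^*=0$, we have an exact sequence
\begin{equation}\label{eq:five}
0\to H^0(D)\to H^0(C)\to H^0(C/D)\to H^1(D)\to U_D\to0.
\end{equation}
Therefore $h^0(C/D)+\dim U_D=h^0(C)-\chi(D)+h^2(D)$. Finally, $h^2(D)=h^0(C'/D')$.
\end{proof}

\subsection{Rigid modules and mutation.}\label{ssec:mut}
A module $X$ is \emph{rigid} if $\Ext^1(X,X)=0$. Fix a reduced expression $w=s_{i_1}\cdots s_{i_r}$ in the Weyl group, and let $\Lambda_i$ be the fundamental weights.

\begin{theorem}[\cite{BIRS09,GLS11}]\label{thm:Cw}
Over an algebraically closed field, there is a Frobenius category $\Cw$ of nilpotent $\Pi$-modules, closed under extensions and direct summands, with the following properties. Let $P$ be the sum of its indecomposable projective objects and $\Omega$ its syzygy.
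\begin{enumerate}
\item[(a)] It has a cluster-tilting object $V=V_1\oplus\cdots\oplus V_r$. The module $V_k$ has socle $\mathtt S_{i_k}$ and dimension vector $\Lambda_{i_k}-s_{i_1}\cdots s_{i_k}\Lambda_{i_k}$. It is dual to the quotient of an indecomposable projective module by a product of ideals $\Pi(1-e_j)\Pi$.
\item[(b)] Let $T=\overline T\oplus X$ be a basic cluster-tilting object, with $X$ indecomposable and not projective in $\Cw$. Let $Y$ be the cokernel of a minimal left $\add\overline T$-approximation of $X$. Then the \emph{mutation} $\overline T\oplus Y$ is basic and cluster-tilting, and $\ext(X,Y)=1$. The middle terms of the two non-split extensions between $X$ and $Y$ lie in $\add\overline T$. Starting from $V$, this operation follows the seed mutation of $A_q(\mathfrak n(w))$, and the middle terms correspond to the two exchange monomials.
\item[(c)] Let $T$ be cluster-tilting. Then $\Omega T\oplus P$ is cluster-tilting, and $\End(T)$ has finite global dimension. Every right $\add T$-approximation of an object of $\Cw$ is surjective, with kernel in $\add T$.
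\end{enumerate}
\end{theorem}

A module is \emph{reachable} if it lies in $\add T$ for some $T$ obtained from $V$ by mutations. Over $\F$, we use all these notions for modules whose extension to $\Fb$ has the stated property.

Reachable modules are defined over the prime field and admit gradings. For $V$ this follows from (a), since the ideals there are homogeneous. It passes to a mutation, because a minimal approximation is given by a minimal set of homogeneous generators of $\Hom(X,\overline T)$ over $\End(\overline T)$, and commutes with the extension to $\Fb$. For the same reason, we may take syzygies and approximations of graded modules to be graded.

We also recall two facts from \cite{GG82}. An indecomposable graded module is indecomposable as an ungraded module, and its grading is unique up to isomorphism and shift.

\section{Quiver Hecke algebras and cluster monomials}\label{sec:KLR}

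In this section we collect known facts on graded characters. See \cite{KL09,KR11,KKKO18} for details.

\subsection{Graded characters.}
Let $R$ be the symmetric quiver Hecke algebra of $Q$ over a field of characteristic zero, and let $\circ$ be the convolution product. The character of a graded module $M$ is
\[
\ch M=\sum_\bi\dim_q(e(\bi)M)\,\bi,
\]
where $\bi$ runs over the words in $I$. We have $\ch(M\circ N)=\ch M*\ch N$ for the \emph{quantum shuffle product}. Here $\bi*\bj$ is the sum of all shuffles of $\bi$ and $\bj$, with a factor $q^{-a_{ij}}$ each time a letter $j$ of $\bj$ precedes a letter $i$ of $\bi$.

Let $\mathcal W$ be the complex span of the words, with this product at $q=v^{-1}$, and let $\ch_vM\in\mathcal W$ be the specialization of $\ch M$. The algebra $\mathcal W$ is a domain. Indeed, take two non-zero homogeneous elements and their lexicographically largest words. The largest shuffle of these two words occurs in the product, with coefficient equal to the product of their coefficients times a sum of powers of $v$.

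For $f\in\mathcal W$ we write $f(\bi)$ for the coefficient of $\bi$, and so regard $f$ as a linear form on the free algebra on $I$. Characters vanish on the two-sided ideal generated by the quantum Serre elements
\[
\mathsf s_{ij}=\sum_{a+b=1-a_{ij}}\frac{(-1)^a}{[a]!\,[b]!}\ i^{a}j\,i^{b}\qquad(i\ne j).
\]
These elements are killed by the skew derivations \cite[\S1.4]{Lu93}. In particular,
\begin{equation}\label{eq:prim}
(i*f)(\mathsf s_{ij})=(f*i)(\mathsf s_{ij})=0\qquad\text{for all }f\in\mathcal W.
\end{equation}

Each simple module has a unique self-dual grading shift, whose character is invariant under $q\mapsto q^{-1}$. If $M$ and $N$ are self-dual of weights $\beta$ and $\gamma$, the dual of $M\circ N$ is $q^{(\beta,\gamma)}N\circ M$.

Let $L$ be self-dual and simple, and let $a$ be maximal such that a word of $L$ begins with $i^a$. Then there is a self-dual simple module $\overline L$ such that
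\begin{equation}\label{eq:crystal}
(\ch L)(i^a\bj)=[a]!\,(\ch\overline L)(\bj)\qquad\text{for all }\bj.
\end{equation}

\subsection{Monoidal categorification.}
We index cluster monomials by reachable modules, using Theorem \ref{thm:Cw}(b).

\begin{theorem}[\cite{KKKO18}]\label{thm:KKKO}
The quantum cluster monomial of $A_q(\mathfrak n(w))$ indexed by $X$ is, up to a power of $q^{1/2}$, the class of a self-dual simple $R$-module $L_X$ of weight $\Dim X$. Moreover:
\begin{enumerate}
\item[(a)] $L_{V_k}$ is the determinantial module of the pair $(s_{i_1}\cdots s_{i_k}\Lambda_{i_k},\Lambda_{i_k})$. Hence none of its words ends with $j^{1+\delta(j=i_k)}$, for any $j\in I$.
\item[(b)] If $X$ and $Y$ belong to the same seed, then $[L_X][L_Y]\in q^\Z[L_{X\oplus Y}]$. Different monomials of a seed give different simple modules.
\item[(c)] If $X$ and $Y$ are exchanged by a mutation, then
\[
[L_X][L_Y]=q^a([L_B]+q[L_{B'}])
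\]
for some $a\in\Z$, where $B$ and $B'$ are the two middle terms in some order.
\end{enumerate}
\end{theorem}

\section{Counting graded composition series}\label{sec:count}

In this section we prove the multiplication formulas for $\varphi_X$. The arguments use no cluster theory.

\subsection{The Fourier formula.}

\begin{definition}
Let $F=(X=F^0\supset F^1\supset\cdots\supset F^n=0)$ be a composition series of a graded module $X$ by graded submodules. Write $S_a=F^{a-1}/F^a\simeq\mathtt S_{i_a,p_a}$, and put
\[
\bi(F)=i_1\cdots i_n,\qquad\kappa(F)=\sum_{a\le b}\chi_{\ge0}(S_a,S_b).
\]
We define elements of $\mathcal W$ by
\[
\sigma_X=\sum_Fv^{\kappa(F)}\,\bi(F),\qquad\varphi_X=v^{-\hom_{\ge0}(X,X)}\sigma_X.
\]
\end{definition}

Both are invariant under the shift of $X$. By \eqref{eq:dual}, the space $\Ext^1_0(X,Y)$ is dual to $\Ext_0^1(Y,X\sh1)$. Elements $\eta$ and $\xi$ of these two spaces give graded extensions
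\[
0\to Y\to E_\eta\to X\to0,\qquad0\to X\sh1\to E_\xi\to Y\to0.
\]

\begin{theorem}\label{thm:fourier}
For all graded modules $X$, $Y$ and all $\xi\in\Ext_0^1(Y,X\sh1)$, we have
\begin{gather}
\sum_{\eta\in\Ext^1_0(X,Y)}\psi(\tr(\eta,\xi))\,\sigma_{E_\eta}=v^{2\hom_0(X,Y)-\chi_0(X,Y)}\,\sigma_{E_\xi},\label{eq:F1}\\
\sigma_{X\sh m\oplus Y}=\sigma_X*\sigma_Y\qquad\text{for }m\gg0.\label{eq:F2}
\end{gather}
\end{theorem}

\begin{proof}
A graded composition series of $E_\eta$ induces chains of graded submodules $(F'^a)$ in $X$ and $(F''^a)$ in $Y$. At each step, exactly one of the two chains drops by one dimension. Call the step an $X$-step or a $Y$-step accordingly. The same is true for $E_\xi$, after undoing the shift of $X$. We fix such a pair of chains. It determines the word $\bi$, and we prove \eqref{eq:F1} for its contribution.

Put $C=C_0(X,Y)$ and $C'=C_{-1}(Y,X)$. Let $D\subset C$ be the subcomplex of elements whose components send $F'^a$ into $F''^a$ for all $a$. Define $D'\subset C'$ in the same way, with the two chains interchanged.

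Choose homogeneous bases of $X$ and $Y$ adapted to the chains, and index them by the steps. Then $D$ is spanned by the matrix units in $C$ from an $X$-step to a later $Y$-step. Similarly, $D'$ is spanned by the matrix units in $C'$ from a $Y$-step to a later $X$-step. Hence $D'=D^\perp$.

The flags of $(I\times\Z)$-graded subspaces of $E_\eta$ which induce the two chains are
\[
F^a_f=\{(x,f(x)+y)\mid x\in F'^a,\ y\in F''^a\},\qquad f\in C^0/D^0.
\]
The flag $F_f$ consists of submodules if and only if $\eta+d^0f\in D^1$. This is solvable if and only if the class of $\eta$ vanishes in $H^1(C/D)$, and the solutions then form a coset of $H^0(C/D)$. So $E_\eta$ has exactly $N_D(\eta)$ composition series inducing the given chains. In the same way, $E_\xi$ has $N_{D'}(\xi)$ of them.

Let $\kappa$ and $\kappa'$ be the exponents of these series in $E_\eta$ and $E_\xi$. For simple graded modules $S$ and $S'$,
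\begin{align*}
\chi_{\ge0}(S\sh1,S')&=\chi_{\ge0}(S,S')-\chi_0(S,S'),\\
\chi_{\ge0}(S',S\sh1)&=\chi_{\ge0}(S',S)+\chi_{-1}(S',S).
\end{align*}
Sum over the pairs formed by an $X$-step and a $Y$-step. By the description of $D$ and $D'$,
\begin{equation}\label{eq:kappa}
\kappa'=\kappa-\chi(D)+\chi(D')=\kappa+\chi_0(X,Y)-2\chi(D).
\end{equation}
Lemma \ref{lem:key} now gives
\begin{equation}\label{eq:term}
\sum_\eta\psi(\tr(\eta,\xi))\,v^\kappa N_D(\eta)=v^{2\hom_0(X,Y)-\chi_0(X,Y)}\,v^{\kappa'}N_{D'}(\xi).
\end{equation}
This proves \eqref{eq:F1}.

For $m\gg0$, the modules $X\sh m$ and $Y$ lie in disjoint sets of degrees. So the graded composition series of their sum are the shuffles of those of the summands. For factors $S$ of $X$ and $S'$ of $Y$, we have $\chi_{\ge0}(S\sh m,S')=0$ and $\chi_{\ge0}(S',S\sh m)=(\Dim S,\Dim S')$. These are the exponents of the shuffle product at $q=v^{-1}$, which proves \eqref{eq:F2}.
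\end{proof}

\subsection{Multiplication formulas.}
We will need the next proposition twice, so we state it for any solution of \eqref{eq:F1} and \eqref{eq:F2}.

\begin{proposition}\label{prop:mult}
Consider a class of graded modules closed under shifts, extensions and direct summands. Let $X\mapsto\sigma_X$ be a map from this class to a $\C$-algebra which is invariant under isomorphisms and shifts and satisfies \eqref{eq:F1} and \eqref{eq:F2}. Put $\varphi_X=v^{-\hom_{\ge0}(X,X)}\sigma_X$.
\begin{enumerate}
\item[(a)] If $\Ext^1_m(X,Y)=0$ for all $m\ge0$, then
\[
\varphi_X*\varphi_Y=v^{\hom(Y,X)}\varphi_{X\oplus Y}.
\]
\item[(b)] If $X$ is rigid, then $\varphi_X$ does not depend on the grading of $X$.
\item[(c)] Let $X$ and $Y$ be rigid with $\ext(X,Y)=1$, and let
\[
0\to Y\to E\to X\to0,\qquad0\to X\to E'\to Y\to0
\]
be non-split. Then $E$ and $E'$ are rigid and admit gradings, and
\[
\varphi_X*\varphi_Y=v^{\hom(Y,X)}\bigl(\varphi_E+v^{-1}\varphi_{E'}\bigr).
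\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z_m=X\sh m\oplus Y$ and $n_m=\hom_{\ge0}(Z_m,Z_m)$. Then
\[
n_m-n_{m+1}=\hom_m(X,Y)-\hom_{-1-m}(Y,X).
\]
By \eqref{eq:dual}, the scalar in \eqref{eq:F1} for the pair $(X\sh m,Y)$ is therefore
\begin{equation}\label{eq:scalar}
v^{\ext_m(X,Y)+n_m-n_{m+1}}.
\end{equation}

(a) If $\ext_m(X,Y)=0$, then \eqref{eq:F1} and \eqref{eq:scalar} say that $\varphi_{Z_m}=\varphi_{Z_{m+1}}$. Hence $\varphi_{Z_0}=\varphi_{Z_m}$ for all $m\ge0$. For $m\gg0$ we have
\[
n_m=\hom_{\ge0}(X,X)+\hom_{\ge0}(Y,Y)+\hom(Y,X),
\]
and the assertion follows from \eqref{eq:F2}.

(b) By (a) we may assume that $X$ is indecomposable. Its grading is then unique up to shift.

(c) Shift $X$ so that $\ext_0(X,Y)=1$. Then $E=E_\eta$ and $E'=E_\xi$ for all non-zero $\eta$ and $\xi$.

By left exactness, $\hom_m(E,E)\le\hom_m(Z_0,Z_0)$ for every $m$. The inequality is strict for $m=0$, because the identity of $X$ does not lift to $E$. On the other hand, \eqref{eq:CB} gives
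\[
2\hom(Z_0,Z_0)-2\hom(E,E)=2-\ext(E,E).
\]
Thus $E$ is rigid and $\hom_{\ge0}(E,E)=n_0-1$. Likewise, $E'$ is rigid and $\hom_{\ge0}(E',E')=n_1-1$.

Put $c=v^{1+n_0-n_1}$. For $\xi=0$ and for $\xi\ne0$, formula \eqref{eq:F1} reads
\[
\sigma_{Z_0}+(v^2-1)\sigma_E=c\,\sigma_{Z_1},\qquad\sigma_{Z_0}-\sigma_E=c\,\sigma_{E'}.
\]
Subtracting and dividing by $v^{1+n_0}$, we get $\varphi_E=\varphi_{Z_1}-v^{-1}\varphi_{E'}$. Now apply (a) to the pair $(X\sh1,Y)$.
\end{proof}

\subsection{The quantum Serre relations.}
We return to the count of composition series.

\begin{theorem}\label{thm:serre}
For every graded $\Pi$-module $X$, the form $\varphi_X$ vanishes on the two-sided ideal generated by the elements $\mathsf s_{ij}$.
\end{theorem}

\begin{proof}
The form $\chi_{\ge0}$ is bilinear. Hence, for any words $\bi$ and $\bj$, the number $\varphi_X(\bi\,\mathsf s_{ij}\,\bj)$ is a linear combination of numbers $\varphi_Y(\mathsf s_{ij})$ with $Y$ a graded subquotient of $X$. So it suffices to prove $\varphi_Y(\mathsf s_{ij})=0$ when $\Dim Y=(c+1)\alpha_i+\alpha_j$, where $c=-a_{ij}$.

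The arrows between $i$ and $j$ give maps $A\colon Y_i\to Y_j^{\oplus c}$ and $B\colon Y_j^{\oplus c}\to Y_i$. The relation at $i$ says $BA=0$, so $\operatorname{rank}A+\operatorname{rank}B\le c$. Hence $\dim\Ker A>\dim\im B$. A homogeneous vector of $\Ker A$ outside $\im B$ gives a graded decomposition $Y=S\oplus Y'$ with $S\simeq\mathtt S_{i,p}$.

All arrows $i\to j$ in $H$ have the same degree, and $\dim Y'_j=1$. So $C^1_m(S,Y')\ne0$ for at most one $m$. By \eqref{eq:dual}, Proposition \ref{prop:mult}(a) applies to $(S,Y')$ or to $(Y',S)$. Thus $\varphi_Y$ is a multiple of $i*\varphi_{Y'}$ or of $\varphi_{Y'}*i$, and we conclude by \eqref{eq:prim}.
\end{proof}

\begin{remark}
Define the product of two functions on the isomorphism classes of graded modules by
\[
(fg)(X)=\sum_{Y\subset X}v^{\chi_{\ge0}(X/Y,Y)}f(X/Y)\,g(Y),
\]
where $Y$ runs over the graded submodules. Theorem \ref{thm:serre} says that the characteristic functions of the sets $\{\mathtt S_{i,p}\mid p\in\Z\}$ satisfy the quantum Serre relations. On modules concentrated in one degree, this is Ringel's theorem on Hall algebras \cite{Ri90}.
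\end{remark}

\section{Graded characters and Dorey's rule}\label{sec:char}

In this section we prove the Main Theorem and transport it to quantum affine algebras.

\subsection{The character formula.}
The first lemma removes all questions of normalization.

\begin{lemma}\label{lem:norm}
Let $X$ be a rigid graded $\Pi$-module and $L$ a self-dual simple $R$-module. If $\varphi_X=c\,\ch_vL$ for a scalar $c$, then $c=1$.
\end{lemma}

\begin{proof}
We use induction on $\dim X$, the case $X=0$ being clear. Choose $i$ with $a=\hom(X,\mathtt S_i)>0$. Let $Y\subset X$ be the intersection of the kernels of all maps to $\mathtt S_i$, and put $Z=X/Y\simeq\mathtt S_i^{\oplus a}$. Then $Y$ is graded, and $\Hom(Y,Z)=0$ since $Q$ has no loops. So there is an exact sequence of graded spaces
\[
0\to\Hom(Z,Y)\to\End(X)\to\End(Z)\oplus\End(Y)\to\Ext^1(Z,Y).
\]
Let $d$ be the dimension of the cokernel of the last map. By \eqref{eq:CB},
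\[
0=\ext(X,X)=\ext(Y,Y)+2d.
\]
Hence $Y$ is rigid and $d=0$. Taking the parts of non-negative degree, we obtain
\begin{equation}\label{eq:end}
\hom_{\ge0}(X,X)=\hom_{\ge0}(Z,Z)+\hom_{\ge0}(Y,Y)+\chi_{\ge0}(Z,Y).
\end{equation}

No word of $\varphi_X$ begins with $i^{a+1}$. The composition series whose word begins with $i^a$ are exactly those passing through $Y$. Also $\varphi_Z=[a]!\,i^a$ by Proposition \ref{prop:mult}(a). So \eqref{eq:end} gives
\[
\varphi_X(i^a\bj)=[a]!\,\varphi_Y(\bj).
\]
We have $c\neq0$, and $\ch L$ and $\ch_vL$ have the same support. Hence $a$ is also the integer in \eqref{eq:crystal}. Therefore $\varphi_Y=c\,\ch_v\overline L$, and $c=1$ by induction.
\end{proof}

\begin{theorem}\label{thm:char}
Let $X$ be a reachable module over $\F$, with any grading. Then $\varphi_X=\ch_vL_X$. That is, for every word $\bi$,
\[
\dim_q\bigl(e(\bi)L_X\bigr)\Big|_{q=v^{\pm1}}=v^{-\hom_{\ge0}(X,X)}\sum_{F:\ \bi(F)=\bi}v^{\kappa(F)}.
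\]
\end{theorem}

\begin{proof}
(1) We first treat $X=V_k$. Put $\lambda=\Lambda_{i_k}$. Let $U^-$ be the free algebra on $I$ modulo the quantum Serre elements at $q=v^{-1}$, and put
\[
M=U^-\Big/\sum_{j\in I}U^-\,j^{1+\delta(j=i_k)}.
\]
This is an integrable module of highest weight $\lambda$ over the quantum group, and $v$ is not a root of unity. By Weyl group invariance, its weight space of weight $s_{i_1}\cdots s_{i_k}\lambda$ is one-dimensional.

The character $\ch_vL_{V_k}$ is a non-zero linear form on this space, by Theorem \ref{thm:KKKO}(a). So is $\varphi_{V_k}$, by Theorem \ref{thm:serre} and because $V_k$ has socle $\mathtt S_{i_k}$. They are equal by Lemma \ref{lem:norm}.

(2) Suppose that the theorem holds for the indecomposable summands of a reachable cluster-tilting module $T$. By Proposition \ref{prop:mult}(a), Theorem \ref{thm:KKKO}(b) and Lemma \ref{lem:norm}, it holds on $\add T$. Comparing the powers of $v$, we also obtain
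\begin{equation}\label{eq:rel1}
[L_X][L_Z]=q^{-\hom(Z,X)}[L_{X\oplus Z}]\qquad(X,Z\in\add T).
\end{equation}

(3) Let a mutation of such a $T$ replace $X$ by $Y$. Let $E$ and $E'$ be as in Proposition \ref{prop:mult}(c), and let $a$, $B$ and $B'$ be as in Theorem \ref{thm:KKKO}(c). We claim that $B=E$.

Taking duals in Theorem \ref{thm:KKKO}(c) gives $[L_Y][L_X]=q^{a'}([L_B]+q^{-1}[L_{B'}])$ for some $a'$. Put $c(Z)=\hom(X,Z)-\hom(Z,X)$. Compute $[L_X][L_Y][L_X]$ in two ways by \eqref{eq:rel1}, and compare the coefficients of $[L_{X\oplus B}]$ and $[L_{X\oplus B'}]$. We find
\[
c(B)=a-a',\qquad c(B')=a-a'+2.
\]
Since $X$ is rigid and $\ext(X,Y)=1$, the long exact sequences give
\[
c(E)=c(Y)-1,\qquad c(E')=c(Y)+1.
\]
Hence $B=E$ and $B'=E'$.

By (2) and Proposition \ref{prop:mult}(c), both $\varphi_X*\varphi_Y$ and $\varphi_X*\ch_vL_Y$ are non-zero multiples of $\varphi_E+v^{-1}\varphi_{E'}$. Since $\mathcal W$ is a domain, $\varphi_Y$ is a multiple of $\ch_vL_Y$. They are equal by Lemma \ref{lem:norm}, which completes the induction. This also determines $a$, so that
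\begin{equation}\label{eq:rel2}
[L_X][L_Y]=q^{-\hom(Y,X)}\bigl([L_E]+q[L_{E'}]\bigr).
\end{equation}
\end{proof}

The theorem holds over every finite extension of $\F$, so it determines $\ch L_X$.

\begin{example}\label{ex:A2}
Let $Q$ be $1\to2$. Let $X$ be the sum of $\mathtt S_1=\F s$ and the two modules $a\mapsto b$ and $c\mapsto d$, where $a,d\in X_1$ and $b,c\in X_2$. It is a reachable cluster-tilting module. Take $\bi=12121$.

A composition series of type $\bi$ consists of a plane $A\subset X_1$, a line $\ell\subset X_2$ and a line $\ell'\subset A$, subject to stability under the arrows. These series form three projective lines through the point
\[
(A,\ell,\ell')=(\F d+\F s,\ \F b,\ \F d),
\]
along each of which one of the three subspaces varies. So there are $3v^2+1$ of them. This cannot be a shift of a polynomial invariant under $v\mapsto v^{-1}$.

Now give $d$ degree $1$ and the other four vectors degree $0$. Then $\hom_{\ge0}(X,X)=7$. There are $2v^2+1$ graded series with $\ell'=\F d$, and one with $\ell'=\F s$. All of them have $\kappa=6$. Theorem \ref{thm:char} gives $\dim_q(e(\bi)L_X)=2(q+q^{-1})$, in agreement with $\ch L_X=q^2\,(12*21*1)$.
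\end{example}

\subsection{Dorey's rule.}
Let $U'_{\mathsf q}(\mathfrak g)$ be a quantum affine algebra of any type. A $Q$-datum $\mathcal Q$ determines a monoidal category $\mathscr C_{\mathcal Q}$ of its finite-dimensional modules and a quiver Hecke algebra $R$ of type $ADE$. The duality functor $\mathcal F_{\mathcal Q}$ is a monoidal equivalence onto $\mathscr C_{\mathcal Q}$ from the category of finite-dimensional $R$-modules on which the polynomial generators act nilpotently. This is due to Fujita in untwisted types $ADE$ and to Naoi in general; see \cite{Na21}.

Let $L(i)$ be the one-dimensional $R$-module of weight $\alpha_i$. We put $V(\alpha_i)=\mathcal F_{\mathcal Q}(L(i))$.

\begin{theorem}\label{thm:dorey}
Let $Q$ and $w$ be arbitrary. For a reachable graded module $X$ and a word $\bi=i_1\cdots i_n$, the following are equivalent.
\begin{enumerate}
\item[(a)] The ungraded module $X\otimes_\F\Fb$ has a composition series with factors $\mathtt S_{i_1},\dots,\mathtt S_{i_n}$, from the top.
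\item[(b)] The module $X$ has a graded composition series of type $\bi$ over $\F$.
\item[(c)] $e(\bi)L_X\ne0$.
\item[(d)] Up to a grading shift, $L_X$ is a quotient of $L(i_1)\circ\cdots\circ L(i_n)$.
\end{enumerate}
When $R$ is attached to a $Q$-datum $\mathcal Q$, they are also equivalent to the following.
\begin{enumerate}
\item[(e)] There is a surjection $V(\alpha_{i_1})\otimes\cdots\otimes V(\alpha_{i_n})\twoheadrightarrow\mathcal F_{\mathcal Q}(L_X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every term in Theorem \ref{thm:char} is positive, so (b) and (c) are equivalent. Clearly (b) implies (a).

Assume (a). Let $t\in\Fb^\times$ act by $t^p$ in degree $p$. Conjugation by $t$ rescales each arrow, so $t$ sends submodules to submodules. Thus $\mathbb G_m$ acts on the non-empty projective variety of composition series of type $\bi$, and it has a fixed point. This point is a graded composition series over a finite extension of $\F$. Theorem \ref{thm:char} over that extension gives (c).

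By Frobenius reciprocity, the maps $L(i_1)\circ\cdots\circ L(i_n)\to L_X$ correspond to the vectors of $e(\bi)L_X$ killed by the polynomial generators. These generators commute and act nilpotently. Hence (c) and (d) are equivalent. Finally, the equivalence $\mathcal F_{\mathcal Q}$ translates (d) into (e).
\end{proof}

For the longest element $w$, the cuspidal modules are cluster variables \cite{GLS13,KKKO18}. So the theorem covers all fundamental modules of $\mathscr C_{\mathcal Q}$. In types $A^{(1)}$ and $A^{(2)}$, the existence of one admissible sequence for each fundamental module was shown in \cite{Oh17}.

\section{The quantum Caldero-Chapoton formula}\label{sec:CC}

In this section we construct a second solution of \eqref{eq:F1} and \eqref{eq:F2}, with values in a quantum torus. It quantizes the cluster character of Fu and Keller \cite{FK10}.

\subsection{Lattices.}
Fix a reachable basic cluster-tilting module $W$, with a grading. Put
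\[
T=\Omega W\oplus P,\qquad\Gamma=\End(T),\qquad G=\Hom(T,-),
\]
where $\Omega W$ is taken minimal. The functor $G$ sends graded modules to graded right $\Gamma$-modules. Let $e\in\Gamma$ be the projection onto $P$.

For graded $\Gamma$-modules, put
\[
\chi^\Gamma_m(K,K')=\sum_j(-1)^j\dim\Ext^j_\Gamma(K,K')_m,\qquad\kappa(K)=\chi^\Gamma_{\ge0}(K,K).
\]
Let $[K]$ be the class of $K$ in the Grothendieck group $K_0(\Gamma)$ of ungraded modules. Since $\Gamma$ has finite global dimension, $\kappa$ is a quadratic form in the graded dimension vector.

Let $\mathcal T$ be the quantum torus over $\Z[q^{\pm1/2}]$ with basis $\bx^a$, $a\in K_0(\Gamma)$, and product
\[
\bx^a*\bx^b=q^{-\chi^\Gamma(b,a)}\,\bx^{a+b}.
\]
Let $\mathcal T_v$ be the complex algebra obtained by setting $q^{1/2}=v^{-1/2}$. It is a domain.

\begin{definition}
Let $X\in\Cw$ be graded. A \emph{lattice} of $X$ is a graded submodule $K\subset GX$ with $Ke=(GX)e$. We define elements of $\mathcal T_v$ by
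\[
\sigma^W_X=\sum_{K}v^{\kappa(K)}\,\bx^{[K]},\qquad\varphi^W_X=v^{-\hom_{\ge0}(X,X)}\sigma_X^W,
\]
where $K$ runs over the lattices of $X$.
\end{definition}

The quotient $GX/(GX)e\Gamma$ is the stable Hom space $\underline{\Hom}(T,X)\simeq\Ext^1(W,X)$. So the lattices of $X$ are the $\F$-points of the graded quiver Grassmannians of $\Ext^1(W,X)$.

\begin{lemma}\label{lem:res}
For a lattice $K$ of $X$, there is a graded exact sequence
\[
0\to T_2\to T_1\to T_0\xrightarrow{\pi}X\to0\qquad(T_j\in\add T)
\]
such that $GT_\bullet$ is a projective resolution of $K$. If $K=GX$, we may take $T_2=0$. For $Y\in\Cw$ we have $\Hom_\Gamma(K,GY)=\Hom(X,Y)$, and push-out along maps $\Ker\pi\to Y$ gives an injection $\Ext^1_\Gamma(K,GY)\hookrightarrow\Ext^1(X,Y)$.
\end{lemma}

\begin{proof}
Choose a graded map $\pi$ with $\im G\pi=K$. Since $Ke=(GX)e$, we may add to $\pi$ a projective cover of $X$ in $\Cw$ without changing this image. Then $\pi$ is surjective, and its kernel is an extension of an object of $\add T$ by $\Omega X$. So $\Ker\pi\in\Cw$. Take for $T_1\to\Ker\pi$ a right $\add T$-approximation, and apply Theorem \ref{thm:Cw}(c). If $K=GX$, then $\pi$ is itself an approximation, so $\Ker\pi\in\add T$.

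The groups $\Ext^j_\Gamma(K,GY)$ are the cohomology of $\Hom(T_\bullet,Y)$. For $j=0$ this is $\Hom(X,Y)$. For $j=1$ it is the cokernel of $\Hom(T_0,Y)\to\Hom(\Ker\pi,Y)$, which embeds in $\Ext^1(X,Y)$.
\end{proof}

\begin{proposition}\label{prop:lattice}
The map $X\mapsto\sigma^W_X$ on the graded modules of $\Cw$ is invariant under shifts and satisfies \eqref{eq:F1} and \eqref{eq:F2}.
\end{proposition}

\begin{proof}
Invariance under shifts is clear. For $m\gg0$, the lattices of $X\sh m\oplus Y$ are the sums $K'\sh m\oplus K''$ of lattices of the summands. Their exponents are $\kappa(K')+\kappa(K'')+\chi^\Gamma(K'',K')$. This gives \eqref{eq:F2}.

Let $K$ be a lattice of $E_\eta$. Since $\Hom(P,-)$ is exact on $\Cw$, the intersection $K''=K\cap GY$ and the image $K'\subset GX$ of $K$ are lattices. Conversely, a graded submodule of $GE_\eta$ which induces two lattices is a lattice. We fix $K'$ and $K''$, with resolutions $T'_\bullet\xrightarrow{\pi}X$ and $T''_\bullet\to Y$ as in Lemma \ref{lem:res}, and prove \eqref{eq:F1} for their contribution.

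(1) Let $C$ and $C'$ be the total complexes of $C_0(T'_\bullet,T''_\bullet)$ and $C_{-1}(T''_\bullet,T'_\bullet)$. They are dual under the trace pairing. The functor $C(-,-)$ is exact in each variable, and the trace pairing is natural. So the augmentations identify the cohomology of $C$ and $C'$ with that of $C_0(X,Y)$ and $C_{-1}(Y,X)$, compatibly with the pairings up to sign. The sign does not affect the functions $N_D$ below.

Let $D\subset C$ and $D'\subset C'$ be the subcomplexes formed by the kernels of $d^0$, that is, by the $\Pi$-linear maps. Then
\[
H^j(D)=\Ext^j_\Gamma(K',K'')_0,\qquad H^j(D')=\Ext^j_\Gamma(K'',K')_{-1}.
\]
These vanish unless $0\le j\le2$. The annihilator $D^\perp$ is obtained from $C'$ by replacing each $C^2_{-1}(T''_b,T'_a)$ with the image of $d^1$. Hence $D^\perp/D'$ is filtered by shifts of the complexes
\[
C^0_{-1}(T''_b,T'_a)/\Ker d^0\longrightarrow C^1_{-1}(T''_b,T'_a)\longrightarrow\im d^1.
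\]
These are acyclic, because $T$ is rigid. So Lemma \ref{lem:key} applies.

(2) We show that exactly $N_D(\eta)$ lattices of $E_\eta$ induce $(K',K'')$. The space $U_D$ consists of the push-outs of $0\to\Ker\pi\to T'_0\to X\to0$ along the maps $g\colon\Ker\pi\to Y$ of degree zero with $\im Gg\subset K''$.

Suppose that $K$ exists. Then $GT_0'\to K'$ lifts to $K$, which gives a lift $\tilde\pi\colon T'_0\to E_\eta$ of $\pi$. Its restriction to $\Ker\pi$ is such a map $g$, with push-out $\eta$. Conversely, if $\eta$ is the push-out along such a $g$, we have a lift $\tilde\pi$ extending $g$, and $K=K''+\im G\tilde\pi$ induces $(K',K'')$. So $K$ exists if and only if $\eta\in U_D$.

In that case the possible $K$ form a torsor under $\Hom_\Gamma(K',GY/K'')_0$. Apply $\Hom_\Gamma(K',-)$ to $0\to K''\to GY\to GY/K''\to0$. By Lemma \ref{lem:res}, we get an exact sequence
\[
0\to H^0(D)\to\Hom_0(X,Y)\to\Hom_\Gamma(K',GY/K'')_0\to H^1(D)\to U_D\to0.
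\]
Comparison with \eqref{eq:five} shows that the torsor has $|H^0(C/D)|$ elements. This proves the claim. In the same way, exactly $N_{D'}(\xi)$ lattices of $E_\xi$ induce $K'\sh1$ and $K''$.

(3) All the lattices in (2) have class $[K']+[K'']$. Their exponents are $\kappa=\kappa(K'\oplus K'')$ for $E_\eta$ and $\kappa'=\kappa(K'\sh1\oplus K'')$ for $E_\xi$. So
\[
\kappa'-\kappa=-\chi_0^\Gamma(K',K'')+\chi^\Gamma_{-1}(K'',K')=-\chi(D)+\chi(D').
\]
This is \eqref{eq:kappa}. Lemma \ref{lem:key} gives \eqref{eq:term}, and hence \eqref{eq:F1}.
\end{proof}

\subsection{Laurent expansions.}
Let $X,Y\in\add W$. By Lemma \ref{lem:res} and rigidity,
\begin{equation}\label{eq:euler}
\chi^\Gamma_m(GX,GY)=\hom_m(X,Y).
\end{equation}
Since $\underline{\Hom}(T,X)=0$, the functor $G$ is exact on the syzygy sequence $0\to\Omega X\to P_0\to X\to0$. So $[GX]=[GP_0]-[G\Omega X]$. It follows that the classes $[GX]$ of the indecomposable summands $X$ of $W$ form a basis of $K_0(\Gamma)$.

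By \eqref{eq:rel1} and \eqref{eq:euler}, the assignment $\bx^{[GX]}\mapsto[L_X]$ for $X\in\add W$ identifies $\mathcal T$ with the quantum torus of the seed $W$. By the quantum Laurent phenomenon \cite{BZ05}, it contains $[L_X]$ for every reachable $X$.

\begin{theorem}\label{thm:CC}
Let $X$ be a reachable module over $\F$, with any grading. Then the quantum Laurent expansion of $[L_X]$ in the seed $W$ is given by
\[
[L_X]\Big|_{q=v^{-1}}=v^{-\hom_{\ge0}(X,X)}\sum_Kv^{\kappa(K)}\,\bx^{[K]}.
\]
Here $K$ runs over the lattices of $X$, which correspond to the graded submodules of $\Ext^1(W,X)$.
\end{theorem}

\begin{proof}
If $X\in\add W$, its only lattice is $GX$, and $\varphi^W_X=\bx^{[GX]}$ by \eqref{eq:euler}. By Propositions \ref{prop:lattice} and \ref{prop:mult}, the elements $\varphi^W_X$ satisfy \eqref{eq:rel1} and \eqref{eq:rel2} at $q=v^{-1}$. Since $\mathcal T_v$ is a domain, these relations determine the values on a mutated seed from the values on the original one. The assertion follows by induction on the number of mutations from $W$.
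\end{proof}

\begin{remark}
Theorem \ref{thm:CC} also applies to the exchange matrix of an arbitrary word, reduced or not. Add one vertex to $Q$, joined to every old vertex by two arrows, and insert the new letter between any two consecutive letters of the word. The resulting word admits no braid move, so it is reduced, and its exchange matrix contains the given one as a full submatrix. Quantum $F$-polynomials depend only on the submatrix in which one mutates \cite{Tr11}. So the theorem computes them for every word. This includes the seeds which govern the $(q,t)$-characters of the Hernandez-Leclerc categories in all untwisted types \cite{FHOO23}.
\end{remark}

\end{document}
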